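\documentclass[a4paper, 12pt, oneside, reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bfx}{{\mathbf{x}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

\title{Magnitude cohomology of compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

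\begin{document}

\begin{abstract}
The magnitude of a finite metric space is the graded Euler characteristic of its magnitude homology, and Leinster and Shulman asked for a counterpart for compact spaces. We give one for every compact positive definite space, and so for every compact subset of Euclidean space at every scale. The space is first resolved by a directed metric space, built in finite stages that have finitely generated magnitude cohomology. Our main theorem states that the Euler characteristics of the stages converge to the magnitude, whichever resolution is used. Conversely, convergence for all resolutions forces positive semidefiniteness. For spaces without isolated points, the cohomology ring of a resolution without repetitions also determines the space. Two further results show why one has to resolve. Positive-degree magnitude cohomology vanishes for every convex subset of every normed space, and there are Riemannian metrics of different volumes on the same sphere whose magnitude cohomology rings are isomorphic.
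\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper is about the relationship between magnitude and magnitude cohomology for compact metric spaces. For a finite space the magnitude is the graded Euler characteristic of the cohomology, and the cohomology ring determines the space. Both statements already fail for intervals. We show that they can be restored by first replacing the space with a \emph{resolution}, which is a countable generalised metric space whose points are ordered in time. No change to the definition of magnitude cohomology is needed. The resulting Euler characteristic is the magnitude in its usual sense, for all compact positive definite spaces and with no regularity assumption.

\subsection{Background and motivation}
Leinster defined the \emph{magnitude} $|X|$ of a finite metric space as the sum of the entries of the inverse of the matrix $(e^{-d(x,y)})$~\cite{Leinster}. A space is \emph{positive definite} if this matrix is positive definite for each of its finite subsets. The magnitude of a compact positive definite space is the supremum of the magnitudes of those subsets~\cite{Leinster,MeckesPD}. Much of the interest of the invariant lies in this case. Writing $tX$ for $X$ with its distances multiplied by $t$, the function $t\mapsto|tX|$ determines the Minkowski dimension~\cite{MeckesDim} and the volume~\cite{BarceloCarbery} of a compact subset of $\R^n$.

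\emph{Magnitude homology} was defined for graphs by Hepworth and Willerton~\cite{HW}, and for metric spaces and enriched categories by Leinster and Shulman~\cite{LS}. Hepworth introduced the dual theory and its product~\cite{Hepworth}. For a finite metric space $X$ there are two basic theorems.
\begin{itemize}
\item
The formula
\begin{equation}\label{equation-finite}
	|tX|=\sum_{k,\ell}(-1)^k\rank\MH^k_\ell(X)\,e^{-t\ell}
\end{equation}
holds as an identity of formal series, and numerically for large $t$. See~\cite{LS} and \cite[Theorem~2.4]{Hepworth}.
\item
The ring $\MH^\ast_\ast(X)$ determines $X$ up to isometry~\cite[Theorem~3.1]{Hepworth}.
\end{itemize}
The extension of~\eqref{equation-finite} to compact spaces is among the open problems in section~8 of~\cite{LS}, and it faces two obstacles. First, convex subsets of $\R^n$ have no magnitude homology in positive degrees~\cite{KY,Jubin}. Second, no choice of groups could make~\eqref{equation-finite} true as an absolutely convergent sum. Such a sum stays bounded as $t\to\infty$, whereas $|tX|\to\infty$ for every infinite compact $X\subseteq\R^n$. A formula of this shape therefore needs both new groups and a method of summation.

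Several authors have brought topology or measure into the theory. Otter's \emph{blurred} magnitude homology~\cite{Otter} is a persistent version, and Govc and Hepworth expressed the magnitude of a finite space through its barcode~\cite{GH}. But it too is trivial on convex subsets of $\R^n$~\cite{IX}. Hashimoto~\cite{Hashimoto} defined a magnitude for metric measure spaces using integrals over geodesics, and found in examples that it involves the lengths at which magnitude homology is nonzero.

\subsection{Resolutions}
A sequence $\bfx=(x_1,x_2,\ldots)$ in a compact metric space $X$ is a \emph{resolution} if it returns to each nonempty open set with bounded gaps. It determines a generalised metric space $X_\bfx$ whose points are the positive integers. The distance from $i$ to $j$ is $d(x_i,x_j)$ if $i\leqslant j$, and is infinite otherwise. Theorem~\ref{theorem-comparison} justifies the name: the map $X_\bfx\to X$ induces an isomorphism on blurred magnitude homology, and on magnitude cohomology itself when $X$ is finite.

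The subspace $X^N_\bfx$ on the first $N$ points has finitely generated magnitude cohomology. Our main result, Theorem~\ref{theorem-euler}, states that
\begin{equation}\label{equation-main}
	|tX|=\lim_{N\to\infty}\ \sum_{k,\ell}(-1)^k\rank\MH^k_\ell(X^N_\bfx)\,e^{-t\ell}
\end{equation}
for every resolution, whenever $tX$ is positive semidefinite. The theorem also has a converse: if $tX$ is not positive semidefinite, then the sums are unbounded for some resolution. Positivity entered the subject as an analytic hypothesis that makes magnitude well behaved. We find that it is also the condition under which these Euler characteristics can converge.

If $X$ has no isolated points, then the $x_i$ may be chosen distinct. In that case the single ring $\MH^\ast_\ast(X_\bfx)$ determines $X$ (Theorem~\ref{theorem-recovery}), and it also determines the order of summation in~\eqref{equation-main} (Corollary~\ref{corollary-ring}).

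\subsection{Metric measure spaces}
The choice of a sequence can be replaced by that of a probability measure of full support, such as normalised Lebesgue measure on a domain. Sampling the sequence at random, we obtain \emph{Betti measures} that are invariants of the metric measure space. Theorem~\ref{theorem-measure} shows that their Euler characteristics increase to the magnitude, whatever the measure. It also shows that~\eqref{equation-main} holds for almost every sample, and expresses a finite magnitude as a sum of squares of Euler characteristics.

\subsection{Convex spaces and spheres}
Our last two results concern the unresolved theory. Theorem~\ref{theorem-vanishing} shows that magnitude cohomology is trivial for every space with a conical midpoint map. This includes all convex subsets of normed spaces and all injective metric spaces. The earlier vanishing theorems that we know assume uniqueness of geodesics~\cite{KY,Jubin,Asao} or a median structure~\cite{BK}.

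For closed Riemannian manifolds the groups are large~\cite{Gomi}, and one might hope that the ring recovers the metric, at least in a given dimension. Theorem~\ref{theorem-spheres} shows that it does not. For every $n\geqslant7$ there are analytic metrics on $S^n$ with different volumes and isomorphic magnitude cohomology rings.

\subsection{Scope and sources}
We do not construct a bigraded group, free of all choices, whose ranks give the magnitude. The groups in~\eqref{equation-main} depend on the resolution and the Betti measures depend on the measure. It is the limit that is independent of both.

Ordering the objects of a category in time goes back to Segal~\cite{Segal}. The Hilbert space that we use was introduced into magnitude theory by Meckes~\cite{MeckesDim}. Our key observation is that passing from one stage of a resolution to the next acts on Euler characteristics as one step of the Gauss--Seidel, or Kaczmarz, iteration. The analysis is then in the tradition of Reich~\cite{Reich}, Browder~\cite{Browder}, and Kwapie\'n and Mycielski~\cite{KM}. We prove what we need of it, including the case of infinite magnitude.

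\subsection{Organisation of the paper}
Section~\ref{section-resolutions} introduces resolutions and proves the comparison and recovery theorems. Section~\ref{section-euler} contains the main theorem, and section~\ref{section-measure} its version for metric measure spaces. Sections~\ref{section-convex} and~\ref{section-spheres} treat convex spaces and spheres, and depend only on Definition~\ref{definition-mh}.

\section{Resolutions of metric spaces}
\label{section-resolutions}

In this section we define resolutions, compare a resolution with the space that it resolves, and show how to recover the space. A \emph{generalised metric space} is a set with a distance function valued in $[0,\infty]$ that vanishes on the diagonal and satisfies the triangle inequality. Until the end of section~\ref{section-measure}, $X$ is a nonempty compact metric space in the ordinary sense.

\begin{definition}[Magnitude homology and cohomology]
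\label{definition-mh}
Let $Y$ be a generalised metric space. The \emph{length} of a tuple $(y_0,\ldots,y_k)$ is $\sum_i d(y_{i-1},y_i)$. For $\ell\in[0,\infty)$, the tuples of length at most $\ell$ form a simplicial set $N_{\leqslant\ell}Y$, and those of length less than $\ell$ form a simplicial subset $N_{<\ell}Y$. The homology of $N_{<\ell}Y$ is the (strictly) \emph{blurred magnitude homology} of $Y$.

The complex $\MC_{\ast,\ell}(Y)$ is the normalised chain complex of the pair $(N_{\leqslant\ell}Y,N_{<\ell}Y)$. It is free on the tuples of length $\ell$ with no two consecutive entries equal, and its differential is the alternating sum of those deletions that preserve the length. Its homology is $\MH_{\ast,\ell}(Y)$, and the cohomology of its dual is $\MH^\ast_\ell(Y)$. Extending cochains by zero on tuples of other lengths, the formula
\[
	(\varphi\cdot\psi)(y_0,\ldots,y_{p+q})
	=\varphi(y_0,\ldots,y_p)\,\psi(y_p,\ldots,y_{p+q})
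\]
makes $\MH^\ast_\ast(Y)$ a bigraded ring~\cite{Hepworth}. If distinct points are at positive distance, then the first and last entries of a tuple are never deleted.
\end{definition}

\begin{definition}[Resolutions]
Given a sequence $\bfx=(x_1,x_2,\ldots)$ in $X$, let $X_\bfx$ be the set $\{1,2,\ldots\}$ with the generalised metric
\[
	d(i,j)=\begin{cases} d(x_i,x_j)&\text{if }i\leqslant j,\\ \infty&\text{if }i>j.\end{cases}
\]
Its \emph{$N$-th stage} $X^N_\bfx$ is the subspace $\{1,\ldots,N\}$. We call $\bfx$ \emph{recurrent} if every nonempty open set $U\subseteq X$ contains $x_i$ for infinitely many $i$. We call $\bfx$ a \emph{resolution} if for every such $U$ there is an $L$ such that any $L$ consecutive terms include a point of $U$.
\end{definition}

\begin{example}
Resolutions always exist. Choose a dense sequence $y_0,y_1,\ldots$ and put $x_i=y_m$ when $i$ is an odd multiple of $2^m$. If $X$ has no isolated points, then moving each $x_i$ by less than $1/i$ gives a resolution whose terms are distinct.
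\end{example}

\begin{theorem}[Comparison theorem]
\label{theorem-comparison}
Let $\bfx$ be recurrent. Then the map $\pi\colon X_\bfx\to X$, $i\mapsto x_i$, induces isomorphisms
\[
	H_\ast(N_{<\ell}X_\bfx)\cong H_\ast(N_{<\ell}X)
\]
for all $\ell$. If $X$ is finite, then $\pi$ also induces isomorphisms of magnitude homology groups and of magnitude cohomology rings.
\end{theorem}

\begin{proof}
We use unnormalised chains and the following form of the method of acyclic carriers. Let $K$ be a set of simplices closed under faces. Suppose that each $\sigma\in K$ is assigned a poset $P_\sigma$ with contractible nerve, functorially with respect to inclusions of faces. By induction on dimension there are chains $s_\sigma$ in the nerves of the $P_\sigma$ such that $s_\sigma$ is a vertex when $\sigma$ is, and $\partial s_\sigma=\sum_a(-1)^as_{d_a\sigma}$ otherwise. Any two such systems are related by a chain homotopy carried by the same posets.

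Let $K\subseteq N_{<\ell}X$ and $K'\subseteq N_{<\ell}X_\bfx$ be finite sets of simplices, closed under faces, with $\pi(K')\subseteq K$. Choose $\varepsilon>0$ so that every simplex of $K$ has length less than $\ell-2\varepsilon$. By recurrence we can choose disjoint infinite sets $I_y$ of indices, one for each vertex $y$ of $K$, such that
\[
	\sum_y\sum_{i\in I_y}d(x_i,y)<\varepsilon
\]
and such that every vertex $i$ of $K'$ lies in $I_{x_i}$. For $\sigma=(y_0,\ldots,y_k)\in K$ put
\[
	P_\sigma=\{(i,a)\mid 0\leqslant a\leqslant k,\ i\in I_{y_a}\},
	\qquad
	P^+_\sigma=P_\sigma\cup\{(\infty,a)\mid 0\leqslant a\leqslant k\},
\]
with the product order. Both posets are directed, so their nerves are contractible.

Map $P_\sigma^+$ to $X$ by $(i,a)\mapsto x_i$ and $(\infty,a)\mapsto y_a$. The image of a chain is a tuple of length less than $\ell$. Indeed, replacing the image of each $(i,a)$ by $y_a$ gives a tuple no longer than $\sigma$, and changes the length by less than $2\varepsilon$, because the chain enters and leaves each index $i$ at most once. So we obtain a map from the nerve of $P^+_\sigma$ to $N_{<\ell}X$. For the same reason $(i,a)\mapsto i$ maps the nerve of $P_\sigma$ to $N_{<\ell}X_\bfx$.

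The posets $P_\sigma$ now give a chain map $s\colon C_\ast(K)\to C_\ast(N_{<\ell}X_\bfx)$. Comparing $s_\sigma$ with the simplex $((\infty,0),\ldots,(\infty,k))$ of $P^+_\sigma$ shows that $\pi s$ is homotopic to the inclusion of $C_\ast(K)$. For $\tau=(i_0,\ldots,i_k)\in K'$, comparing $s_{\pi\tau}$ with the simplex $((i_0,0),\ldots,(i_k,k))$ of $P_{\pi\tau}$ shows that $s\pi$ is homotopic to the inclusion of $C_\ast(K')$. Every chain has finite support, so the first homotopy shows that $\pi_\ast$ is surjective and the second that it is injective.

If $X$ is finite, then only finitely many lengths lie below any bound. Hence $N_{\leqslant\ell}=N_{<\ell+\delta}$ for both spaces when $\delta$ is small. The last assertion follows from the five lemma and the universal coefficient theorem.
\end{proof}

\begin{theorem}[Recovery theorem]
\label{theorem-recovery}
Let $\bfx$ be a dense sequence of distinct points of $X$. Then the bigraded ring $\MH^\ast_\ast(X_\bfx)$ determines $X$, together with the sequence $\bfx$, up to isometry.
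\end{theorem}

\begin{proof}
Distinct points of $X_\bfx$ are at positive distance. For such a space, Hepworth shows in \cite[Proposition~3.6]{Hepworth} that the ring determines the points, the adjacent pairs, and the distances between adjacent points. Here the points appear as the primitive idempotents of $\MH^0_0$, and a pair at finite positive distance is \emph{adjacent} if no third point lies between them.

A third point between $i$ and $j$, where $i<j$, must be an integer $m$ with $i<m<j$. By induction on $j-i$, the distance $d(i,j)$ is therefore the least total length of a chain of adjacent pairs from $i$ to $j$. When $i>j$ there is no such chain. So the ring determines the order of the points and all the numbers $d(x_i,x_j)$, and $X$ is the completion of $\{x_1,x_2,\ldots\}$.
\end{proof}

\section{The Euler characteristic theorem}
\label{section-euler}

In this section we prove~\eqref{equation-main} and its converse. We call $X$ \emph{positive semidefinite} if the kernel $Z(x,y)=e^{-d(x,y)}$ is positive semidefinite, and we then put
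\begin{equation}\label{equation-magnitude}
	|X|=\sup_c\Bigl(2\sum_xc(x)-\sum_{x,y}c(x)c(y)Z(x,y)\Bigr)\in[1,\infty],
\end{equation}
where $c$ ranges over the finitely supported real functions on $X$. On a finite positive definite space the supremum is attained at $c=Z^{-1}\one$, and is the magnitude. So~\eqref{equation-magnitude} agrees with the usual definition for all compact positive definite spaces.

The magnitude chain complex of $X^N_\bfx$ is free on the finitely many tuples $i_0<\cdots<i_k\leqslant N$. Thus the \emph{Euler characteristic}
\[
	\chi_t(X^N_\bfx)=\sum_{k,\ell}(-1)^k\rank\MH^k_\ell(X^N_\bfx)\,e^{-t\ell}
\]
is a finite sum.

\begin{theorem}[Euler characteristic theorem]
\label{theorem-euler}
Let $X$ be a nonempty compact metric space and let $t>0$.
\begin{enumerate}
\item
If $tX$ is positive semidefinite, then for every resolution $\bfx$ of $X$,
\[
	\lim_{N\to\infty}\chi_t(X^N_\bfx)=|tX|.
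\]
This includes the case $|tX|=\infty$.
\item
If $tX$ is not positive semidefinite, then there is a resolution $\bfx$ for which the sequence $\chi_t(X^N_\bfx)$ is unbounded.
\end{enumerate}
\end{theorem}

A space has \emph{negative type} if and only if $tX$ is positive semidefinite for all $t>0$, and then every $tX$ is positive definite~\cite{MeckesPD}. Compact subsets of $\ell_2^n$ and $\ell_1^n$ have negative type and finite magnitude~\cite{Leinster}. So a single resolution of such a set computes its whole magnitude function. In general we have:

\begin{corollary}
The sequences $\chi_t(X^N_\bfx)$ converge to finite limits for all $t>0$ and all resolutions $\bfx$ if and only if $X$ has negative type and $|tX|<\infty$ for all $t$.
\end{corollary}

When the $x_i$ are distinct, the differential preserves the last entry of a tuple. The chain complex is then the direct sum over $j$ of the subcomplexes spanned by the tuples ending at $j$. In cohomology, right multiplication by the $j$-th primitive idempotent projects onto the $j$-th factor. Together with Theorem~\ref{theorem-recovery}, this lets us state the theorem in terms of one ring.

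\begin{corollary}
\label{corollary-ring}
Let $\bfx$ be a resolution with distinct terms, and let $R=\MH^\ast_\ast(X_\bfx)$. The bigraded ring $R$ determines an ordering $e_1,e_2,\ldots$ of the primitive idempotents of $R^0_0$, each $Re_j$ is a finitely generated abelian group, and
\[
	|tX|=\sum_{j=1}^\infty\ \sum_{k,\ell}(-1)^k\rank(R^k_\ell\, e_j)\,e^{-t\ell}
\]
whenever $tX$ is positive semidefinite.
\end{corollary}

\begin{example}[Finite spaces]
Let $X$ consist of $n\geqslant3$ points at mutual distance $1$, and write $q=e^{-t}$. The series~\eqref{equation-finite} is $n\sum_k(-(n-1)q)^k$, which diverges when $q\geqslant1/(n-1)$. Now let $\bfx$ list the points cyclically. By Theorem~\ref{theorem-comparison}, $\MH_{\ast,\ast}(X)$ is the colimit of the finitely generated groups $\MH_{\ast,\ast}(X^N_\bfx)$. By Theorem~\ref{theorem-euler}, their Euler characteristics converge to $|tX|=n/(1+(n-1)q)$ for every $t>0$.
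\end{example}

We turn to the proof of Theorem~\ref{theorem-euler}. By rescaling we may take $t=1$. Fix any sequence $\bfx$ in $X$, write $\chi_N=\chi_1(X^N_\bfx)$, and define numbers $w_j$ and functions $u_N$, $r_N$ on $X$ by
\[
	w_j=\sum_{k\geqslant0}\ \sum_{i_0<\cdots<i_k=j}(-1)^kZ(x_{i_0},x_{i_1})\cdots Z(x_{i_{k-1}},x_{i_k}),
\]
\[
	u_N=\sum_{j\leqslant N}w_jZ(x_j,-),
	\qquad
	r_N=\one-u_N.
\]
Here $\one$ is the constant function, and $u_0=0$.

\begin{lemma}
\label{lemma-recursion}
For all $N\geqslant1$ we have $\chi_N=w_1+\cdots+w_N$, and
\[
	w_N=r_{N-1}(x_N),\qquad
	r_N=r_{N-1}-r_{N-1}(x_N)Z(x_N,-),\qquad
	u_N(x_N)=1.
\]
\end{lemma}

\begin{proof}
The Euler characteristic of a finite complex can be computed from its chains, which gives the first formula. Separating the term $k=0$ of $w_N$, and sorting the others by their penultimate index, gives $w_N=1-\sum_{i<N}w_iZ(x_i,x_N)$. The remaining formulas follow, since $Z(x_N,x_N)=1$.
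\end{proof}

Suppose now that $X$ is positive semidefinite, and let $\HH$ be the reproducing kernel Hilbert space of $Z$. It is a space of functions on $X$ in which the unit vectors $\kappa_x=Z(x,-)$ span a dense subspace, and $g(x)=\langle g,\kappa_x\rangle$ for $g\in\HH$. We have $\|\kappa_x-\kappa_y\|^2\leqslant2d(x,y)$, so the elements of $\HH$ are continuous. The next lemma is due to Meckes in the positive definite case~\cite{MeckesDim}.

\begin{lemma}
\label{lemma-hilbert}
The magnitude $|X|$ is finite if and only if $\one\in\HH$, and then $|X|=\|\one\|^2$.
\end{lemma}

\begin{proof}
Optimising~\eqref{equation-magnitude} over scalar multiples of $c$ shows that $|X|$ is the least constant $C$ for which $(\sum c(x))^2\leqslant C\|\sum c(x)\kappa_x\|^2$ for all $c$, and is infinite if there is none. So it is finite exactly when there is a bounded functional on $\HH$ sending every $\kappa_x$ to $1$, and it is then the squared norm of that functional. Now apply the Riesz representation theorem.
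\end{proof}

\begin{lemma}
\label{lemma-energy}
For every $N$,
\begin{equation}\label{equation-energy}
	2\chi_N=\|u_N\|^2+\sum_{j\leqslant N}w_j^2.
\end{equation}
If $|X|<\infty$, then $\chi_N=\langle u_N,\one\rangle$ and $0\leqslant\chi_N\leqslant2|X|$.
\end{lemma}

\begin{proof}
Since $u_{j-1}=u_j-w_j\kappa_{x_j}$ and $u_j(x_j)=1$, we have $\|u_{j-1}\|^2=\|u_j\|^2-2w_j+w_j^2$. Summing over $j$ gives~\eqref{equation-energy}. If $\one\in\HH$, then $\langle u_N,\one\rangle=\sum_{j\leqslant N}w_j=\chi_N$. Hence $\chi_N^2\leqslant\|u_N\|^2|X|\leqslant2\chi_N|X|$.
\end{proof}

The following criterion will be used again in the next section.

\begin{lemma}
\label{lemma-criterion}
Suppose that either $\sum_jw_j^2=\infty$, or every weakly convergent subsequence of $(u_N)$ has limit $\one$. Then $\chi_N\to|X|$.
\end{lemma}

\begin{proof}
Consider a subsequence along which $\chi_N$ is bounded. By~\eqref{equation-energy} we have $\sum_jw_j^2<\infty$, and $u_N$ is bounded along the subsequence. A further subsequence converges weakly, and by assumption its limit is $\one$. Thus $\one\in\HH$, so $|X|<\infty$, and $\chi_N=\langle u_N,\one\rangle\to|X|$ along the further subsequence.

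If $|X|=\infty$, it follows that the nonnegative sequence $(\chi_N)$ has no bounded subsequence, and so tends to $\infty$. If $|X|<\infty$, then the whole sequence is bounded by Lemma~\ref{lemma-energy}, and each of its subsequences has a further subsequence converging to $|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-euler}(1)]
Let $\bfx$ be a resolution. Suppose that $\sum_jw_j^2<\infty$ and that $u_N$ converges weakly to $g$ along a subsequence. Let $C$ bound the norms along this subsequence. Fix $x\in X$ and $\varepsilon>0$. There is an $L$ such that for every $N\geqslant L$ some index $i$ with $N-L<i\leqslant N$ satisfies $\|\kappa_{x_i}-\kappa_x\|<\varepsilon$. Since $u_i(x_i)=1$, along the subsequence we have
\[
	|u_N(x)-1|
	\leqslant|u_N(x)-u_N(x_i)|+|u_N(x_i)-u_i(x_i)|
	\leqslant C\varepsilon+\sum_{N-L<j\leqslant N}|w_j|.
\]
The last sum tends to $0$, so $|g(x)-1|\leqslant C\varepsilon$. Hence $g=\one$, and Lemma~\ref{lemma-criterion} applies.
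\end{proof}

For the converse, let $F\subseteq X$ be a finite set on which $Z$ is not positive semidefinite. Give $\R^F$ the maximum norm, and for $x\in X$ let $Z_x\in\R^F$ be the restriction of $Z(x,-)$. For $x\in F$ define a linear map $p_x$ of $\R^F$ by $p_xr=r-r(x)Z_x$. By Lemma~\ref{lemma-recursion}, this is the effect on $r_N|_F$ of taking the next term of the sequence to be $x$.

\begin{lemma}
\label{lemma-growth}
For every $\Lambda>1$ there is an $L$ with the following property. For each nonzero $r\in\R^F$, some product $p$ of at most $L$ of the maps $p_x$ satisfies $\|pr\|>\Lambda\|r\|$.
\end{lemma}

\begin{proof}
Let $B$ be the set of vectors whose orbit under the monoid generated by the $p_x$ is bounded. It is a subspace preserved by every $p_x$. We claim that $B=0$. Otherwise take $r\in B$ and $x\in F$ with $r(x)\neq0$. Then $r-p_xr\in B$, so $Z_x\in B$. Every entry of $Z_x$ is nonzero, so the same argument gives $Z_y\in B$ for all $y\in F$. Thus $B$ contains the image of the matrix $Z|_F$.

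On this image there is a well-defined quadratic form $Q(Zc)=c^TZc$, and it satisfies
\[
	Q(p_xr)=Q(r)-r(x)^2.
\]
Choose $C>0$ with $|Q(r)|\leqslant C\|r\|^2$ for all $r$ in the image. By assumption $Q(r)<0$ for some $r$. Taking $x$ with $|r(x)|=\|r\|$ gives $Q(p_xr)\leqslant(1+1/C)Q(r)$. Repeating this drives $Q$ to $-\infty$, so $r$ has an unbounded orbit. This contradiction proves the claim.

Thus every unit vector satisfies $\|pr\|>\Lambda$ for some product $p$. This is an open condition on $r$, so by compactness of the unit sphere finitely many products suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-euler}(2)]
Put $\delta=e^{-\diam X}$, and apply Lemma~\ref{lemma-growth} with $\Lambda=4/\delta$. Let $(y_m)_{m\geqslant1}$ be any resolution. We build $\bfx$ in rounds, and we write $a_m$ for the norm of $r_N|_F$ at the start of round $m$, so that $a_1=1$.

In round $m$ we first append at most $L$ points of $F$, chosen so that $r_N|_F$ becomes a vector $\rho$ with $\|\rho\|>\Lambda a_m$. Note that $\rho$ vanishes at the last point $x$ appended. We then append $y_m$, which replaces $\rho$ by $\rho-wZ_{y_m}$ for some real number $w$. The entries of $Z_{y_m}$ lie in $[\delta,1]$. If $|w|\leqslant\|\rho\|/2$, then the new vector has norm at least $\|\rho\|/2$. If not, then its entry at $x$ has absolute value at least $\delta\|\rho\|/2$. In both cases $a_{m+1}\geqslant2a_m$.

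The sequence $\bfx$ is a resolution, since it is obtained from $(y_m)$ by inserting blocks of bounded length. The $j$-th term changes $r_N|_F$ by at most $|w_j|$ in norm, so some index $j$ in round $m$ satisfies
\[
	|\chi_j-\chi_{j-1}|=|w_j|\geqslant\frac{a_{m+1}-a_m}{L+1}\geqslant\frac{2^{m-1}}{L+1},
\]
where $\chi_0=0$. Hence $(\chi_N)$ is unbounded.
\end{proof}

\begin{remark}[Weightings]
When $X$ is positive semidefinite and $|X|<\infty$, the proof shows that $u_N\to\one$ weakly for every resolution. In the language of~\cite{MeckesDim}, the signed measures $\sum_{j\leqslant N}w_j\delta_{x_j}$ converge weakly in the weighting space to the weighting of $X$. Each $w_j$ is the Euler characteristic of the pair $(X^j_\bfx,X^{j-1}_\bfx)$. So a resolution expresses the weighting, and not only its total mass, through Euler characteristics.
\end{remark}

\section{Magnitude cohomology of metric measure spaces}
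\label{section-measure}

In this section we fix a Borel probability measure $\mu$ on $X$ with full support, and we let the terms of $\bfx$ be independent random points with law $\mu$. Such a sequence is almost surely recurrent. But unless $X$ is a point its gaps are almost surely unbounded, so Theorem~\ref{theorem-euler} does not apply to it.

\begin{definition}[Betti measures]
The \emph{$k$-th Betti measure} of $(X,\mu)$ at stage $N$ is the finite measure $b^N_k$ on $[0,\infty)$ given by
\[
	b^N_k(B)=\E\sum_{\ell\in B}\rank\MH^k_\ell(X^N_\bfx).
\]
The sum is a Borel function of $(x_1,\ldots,x_N)$, because the lengths of the $2^N-1$ generating tuples vary continuously and the differential depends only on which of them coincide.
\end{definition}

\begin{theorem}
\label{theorem-measure}
Suppose that $tX$ is positive semidefinite.
\begin{enumerate}
\item
Almost surely, $\chi_t(X^N_\bfx)\to|tX|$.
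\item
The numbers
\[
	\sum_k(-1)^k\int_{[0,\infty)}e^{-t\ell}\,db^N_k(\ell)
\]
are nondecreasing in $N$ and converge to $|tX|$.
\item
If $|tX|<\infty$, then almost surely
\[
	|tX|=\sum_{j=1}^\infty\bigl(\chi_t(X^j_\bfx)-\chi_t(X^{j-1}_\bfx)\bigr)^2,
\]
where $X^0_\bfx$ is empty.
\end{enumerate}
\end{theorem}

If $\mu$ has no atoms then the $x_i$ are almost surely distinct, and their empirical measures converge to $\mu$. So Theorem~\ref{theorem-recovery} gives a companion statement.

\begin{corollary}
If $\mu$ has no atoms, then almost surely the ring $\MH^\ast_\ast(X_\bfx)$ determines $(X,\mu)$ up to measure-preserving isometry.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{theorem-measure}]
We take $t=1$ and keep the notation of section~\ref{section-euler}.

(1) By L\'evy's extension of the Borel--Cantelli lemma, a series of adapted random variables with values in $[0,1]$ almost surely converges exactly when the series of their conditional expectations does. We have $w_{N+1}=r_N(x_{N+1})$, and $x_{N+1}$ is independent of $r_N$. So almost surely on the event $\sum_jw_j^2<\infty$,
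\[
	\sum_N\int_X\min(r_N^2,1)\,d\mu<\infty.
\]
In that case $u_N\to1$ at $\mu$-almost every point. A weak limit of a subsequence of $(u_N)$ is a pointwise limit and is continuous, so it equals $\one$ because $\mu$ has full support. Lemma~\ref{lemma-criterion} now applies.

(2) The numbers in question are $\E\chi_N$. They converge to $|X|$ by part (1) and Lemma~\ref{lemma-energy}, using bounded convergence if $|X|<\infty$ and Fatou's lemma otherwise. Let $Z_\mu$ be the integral operator on $L^2(\mu)$ with kernel $Z$. Lemma~\ref{lemma-recursion} gives $\E r_N=(I-Z_\mu)^N\one$, and therefore
\begin{equation}\label{equation-expected}
	\E w_{N+1}=\langle\one,(I-Z_\mu)^N\one\rangle_{L^2(\mu)}.
\end{equation}
The operator $Z_\mu$ is self-adjoint of norm at most $1$, so this is nonnegative.

(3) Let $P_x$ be the orthogonal projection of $\HH$ onto the line through $\kappa_x$, and put $T_x=I-P_x$. Then $r_N=S_N\one$, where $S_N=T_{x_N}\cdots T_{x_1}$. By Pythagoras,
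\[
	\|r_N\|^2=|X|-\sum_{j\leqslant N}w_j^2.
\]
This is nonincreasing in $N$, so it is enough to prove that $\E\|r_N\|^2\to0$.

The positive operators $A_N=\E(S_N^\ast S_N)$ decrease, and so converge strongly to a positive operator $A$. Conditioning on $x_1$ gives $A_{N+1}=\int T_xA_NT_x\,d\mu(x)$, and hence $A=\int T_xAT_x\,d\mu(x)$. Expanding this, we find
\[
	\int(P_xA+AP_x)\,d\mu(x)=\int P_xAP_x\,d\mu(x).
\]
Both sides are of trace class. Their traces are $2\alpha$ and $\alpha$, where $\alpha=\int\langle A\kappa_x,\kappa_x\rangle\,d\mu(x)$. So $\alpha=0$. By positivity, continuity and full support, $A\kappa_x=0$ for all $x$. Thus $A=0$, and $\E\|r_N\|^2=\langle A_N\one,\one\rangle\to0$.
\end{proof}

\begin{example}[Homogeneous spaces]
Formula~\eqref{equation-expected} does not use positivity. Suppose that $X$ is homogeneous and $\mu$ is invariant. Then $Z_\mu\one=\lambda\one$ with $\lambda=\int e^{-d(x,y)}\,d\mu(y)$, and $\E\chi_N=(1-(1-\lambda)^N)/\lambda$. The limit $1/\lambda$ is the magnitude that Willerton assigns to $X$ by means of weight measures~\cite{Willerton}. So the Betti measures recover that value too, whether or not $X$ is positive semidefinite.
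\end{example}

\section{Magnitude cohomology of convex spaces}
\label{section-convex}

We now return to the unresolved theory. In this short section we show that the vanishing of magnitude homology on convex sets does not depend on uniqueness of geodesics. By a \emph{conical midpoint map} on a metric space $X$ we mean a map $m\colon X\times X\to X$ such that
\[
	m(x,x)=x,\qquad
	d\bigl(m(x,y),m(x',y')\bigr)\leqslant\tfrac12d(x,x')+\tfrac12d(y,y').
\]

\begin{theorem}
\label{theorem-vanishing}
If a metric space $X$ has a conical midpoint map, then $\MH_{k,\ell}(X)$ and $\MH^k_\ell(X)$ vanish unless $k=\ell=0$.
\end{theorem}

\begin{example}
The theorem applies to every convex subset of a normed space, with $m(x,y)=(x+y)/2$. The hypothesis passes to $1$-Lipschitz retracts, so it holds for all injective metric spaces. More generally it holds for every space with a conical geodesic bicombing in the sense of~\cite{DL}, which includes $\mathrm{CAT}(0)$ and Busemann spaces.
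\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem-vanishing}]
The case $\ell=0$ is clear. For $\ell>0$, the magnitude homology in length $\ell$ is the reduced homology of the pointed simplicial set $M=N_{\leqslant\ell}X/N_{<\ell}X$, which has a single vertex. Applying $m$ entry by entry to two tuples produces a tuple whose length is at most the average of theirs. So $m$ induces a map $M\wedge M\to M$, and its composite with the diagonal $M\to M\wedge M$ is the identity.

Suppose that the first nonzero reduced homology group of $M$ is in degree $k$. Then $k\geqslant1$, and by the K\"unneth theorem the reduced homology of $M\wedge M$ vanishes below degree $2k$. The identity of $\widetilde H_k(M)$ therefore factors through zero, a contradiction. The statement for cohomology follows from the universal coefficient theorem.
\end{proof}

\section{The magnitude cohomology of deformed spheres}
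\label{section-spheres}

In this section we show that the unresolved ring does not determine a closed Riemannian manifold, even when the underlying smooth manifold is given. Fix $0<a<1$. For integers $r,s\geqslant2$ put $n=2r+s-1$, and let $A$ be the skew-symmetric operator $(z,u)\mapsto(iaz,0)$ on $\C^r\oplus\R^s$. Let $S_{r,s}$ be the unit sphere $S^n$ of this space with the Riemannian metric
\[
	g_x(v,v)=|v|^2+\frac{\langle v,Ax\rangle^2}{1-|Ax|^2}.
\]
These metrics are real analytic, and they tend to the round metric as $a\to0$.

\begin{theorem}
\label{theorem-spheres}
The bigraded rings $\MH^\ast_\ast(S_{r,s})$, for $r,s\geqslant2$, are all isomorphic. For fixed $n$ the volume of $S_{r,s}$ is strictly increasing in $r$. In particular, for every $n\geqslant7$ there are metrics on $S^n$ with different volumes and isomorphic magnitude cohomology rings.
\end{theorem}

We begin by describing the ring of any closed connected Riemannian manifold $M$. A \emph{segment} is a nonconstant minimising geodesic, parametrised by arc length from time $0$. If $y$ lies strictly between $x$ and $z$, then any segment from $x$ to $y$ and any segment from $y$ to $z$ join to form a smooth geodesic, and so both are unique.

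For each pair $x\neq y$ choose a segment $\gamma_{xy}$ from $x$ to $y$. Let $\Gamma(M)$ be the quiver whose vertices are the points of $M$ and whose \emph{arrows} are all the segments that were not chosen. The additive part of the next proposition is due to Gomi~\cite{Gomi}. We give a short proof that keeps track of the product.

\begin{proposition}
\label{proposition-riemannian}
The group $\MH^k_\ell(M)$ vanishes for odd $k$. The group $\MH^{2q}_\ell(M)$ consists of all integer-valued functions on the paths in $\Gamma(M)$ with $q$ arrows and total length $\ell$. The product of two such functions is obtained by evaluating them on the initial and final parts of a path and multiplying.
\end{proposition}

\begin{proof}
For an arrow $\gamma$ from $x$ to $y$, let $\varphi_\gamma$ be the $2$-cochain with value $1$ on the tuples $(x,z,y)$ with $z$ interior to $\gamma$, and value $0$ on all others. It is a cocycle, because the two middle entries of a tuple $(x,z,z',y)$ of length $d(x,y)$ determine the same segment. Let $T$ be the free abelian group on the paths in $\Gamma(M)$, with arrows in degree $2$ and with zero differential. Define $\Phi\colon\MC_{\ast,\ast}(M)\to T$ to be the identity in degree $0$, and in positive degrees by
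\[
	\Phi(\sigma)=\sum(\varphi_{\gamma_1}\cdots\varphi_{\gamma_q})(\sigma)\,[\gamma_1\cdots\gamma_q].
\]
For each tuple $\sigma$ at most one term is nonzero. Products of cocycles are cocycles, so $\Phi$ is a chain map, and its dual preserves products. Both complexes are free, so it suffices to show that $\Phi$ is a quasi-isomorphism.

For $k\geqslant1$ let $E_k$ be free on the symbols $(\gamma;x_1,\ldots,x_k)$, where $\gamma$ is a segment from some point $x_0$ to $x_1$, and consecutive $x_i$ are distinct. Define the differential as for $(x_0,\ldots,x_k)$, with the convention that deleting $x_1$ prolongs $\gamma$ to $x_2$. Forgetting $\gamma$ gives a surjection of $E$ onto the positive-degree part of $\MC_{\ast,\ast}(M)$. The kernel has a basis
\[
	(\gamma;x_1,\ldots,x_k)-(\gamma_{x_0x_1};x_1,\ldots,x_k)
\]
with $\gamma$ an arrow. Here $x_1$ can never be deleted, since there are two segments from $x_0$ to $x_1$. So the kernel is the direct sum, over arrows $\gamma$, of a shifted copy of the complex $\MC^\gamma$ of tuples that start at the endpoint of $\gamma$.

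We claim that $E$ is acyclic. It splits according to the initial tangent vector of $\gamma$, so consider a cycle in which every $\gamma$ is an initial part of one geodesic $c$. Choose $\varepsilon>0$ smaller than the lengths of all these segments. If $x_1$ lies between $c(0)$ and $x_2$, then it lies between $c(\varepsilon)$ and $x_2$. For small $\varepsilon$ the converse holds for each of the finitely many terms of the cycle, since a strict triangle inequality is an open condition. It follows that
\[
	h(\gamma;x_1,\ldots,x_k)=-(c|_{[0,\varepsilon]};c(\varepsilon),x_1,\ldots,x_k)
\]
satisfies $\partial h+h\partial=\mathrm{id}$ on those terms. Hence the cycle is a boundary.

The long exact sequence now gives $\MH_{1,\ast}(M)=0$, and isomorphisms
\[
	\MH_{k,\ast}(M)\longrightarrow\bigoplus_\gamma H_{k-2}(\MC^\gamma)
\]
for $k\geqslant2$. Lifting a cycle by means of the chosen segments, we see that the $\gamma$-component of this map is induced, up to sign, by
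\[
	(x_0,\ldots,x_k)\longmapsto\varphi_\gamma(x_0,x_1,x_2)\,(x_2,\ldots,x_k).
\]
By induction on $k$, it follows that $\Phi$ is an isomorphism on homology.
\end{proof}

Thus the ring depends only on the pairs joined by more than one segment, their distances, and the number of segments joining them. We now find these data for $S_{r,s}$. The analogous metrics with $s=0$ are Berger spheres, whose cut loci were studied by Sakai~\cite{Sakai}.

\begin{lemma}
\label{lemma-cut}
Points $x,y\in S_{r,s}$ are joined by more than one segment if and only if $y=-e^{-\tau A}x$ for some $\tau$ with $|\tau|<\pi|Ax|$ or $\tau=0$. In that case $d(x,y)=\sqrt{\pi^2-\tau^2}$, and there are continuum many segments from $x$ to $y$.
\end{lemma}

\begin{proof}
Maximising a concave quadratic in $\tau$ shows that
\[
	g_x(v,v)\geqslant|v+\tau Ax|^2-\tau^2
\]
for all $\tau\in\R$, with equality exactly when $\langle v+\tau Ax,Ax\rangle=\tau$. Let $\gamma\colon[0,1]\to S^n$ be a path from $x$ to $y$, and put $c(\theta)=e^{\theta\tau A}\gamma(\theta)$. Writing $\rho$ for the round distance, we obtain
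\begin{equation}\label{equation-bound}
	\int_0^1g(\gamma',\gamma')\,d\theta
	\ \geqslant\ \int_0^1|c'|^2\,d\theta-\tau^2
	\ \geqslant\ \rho(x,e^{\tau A}y)^2-\tau^2.
\end{equation}
Equality holds throughout exactly when $c$ is a minimising round geodesic of constant speed with $\langle c',Ac\rangle=\tau$. The quantity $\langle c',Ac\rangle$ is constant along round geodesics, since $A$ is skew-symmetric. If equality is attained for some $\tau$, then the paths attaining it are precisely the energy minimisers, that is, the reparametrised segments.

Suppose first that $e^{\tau A}y=-x$ and $|\tau|\leqslant\pi|Ax|$. The paths attaining equality correspond to the vectors $\xi=c'(0)$ with
\[
	\xi\perp x,\qquad|\xi|=\pi,\qquad\langle\xi,Ax\rangle=\tau.
\]
There is exactly one such vector if $|\tau|=\pi|Ax|>0$. Otherwise they form a sphere of dimension at least $n-2$. In both cases $d(x,y)^2=\pi^2-\tau^2$.

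Now let $x\neq y$ be arbitrary, and choose $\tau$ to maximise the right hand side of~\eqref{equation-bound}. If $e^{\tau A}y\neq-x$, then there is a unique minimising round geodesic $c$ from $x$ to $e^{\tau A}y$. By the first variation formula, the vanishing of the derivative in $\tau$ says that $\langle c',Ac\rangle=\tau$. So there is exactly one segment from $x$ to $y$. If instead $e^{\tau A}y=-x$, then $\rho(x,e^{(\tau+\delta)A}y)\geqslant\pi-|\delta||Ax|$, and maximality gives
\[
	(\pi-|\delta||Ax|)^2-(\tau+\delta)^2\leqslant\pi^2-\tau^2
\]
for small $\delta$ of either sign. Hence $|\tau|\leqslant\pi|Ax|$, and we are in the case already treated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-spheres}]
Let $G=\R\times\{\pm1\}$ act on $S_{r,s}$ by $x\mapsto\pm e^{\tau A}x$. The action preserves $|z|$, where $x=(z,u)$. The stabiliser of $x$ depends only on whether $|z|$ is $0$, is $1$, or lies strictly between, and it does not depend on $r$ and $s$. Since $r,s\geqslant2$, there are continuum many orbits for each value of $|z|\in[0,1]$. So between any two of the spaces $S_{r,s}$ there is a $G$-equivariant bijection that preserves $|z|$, and hence preserves $|Ax|=a|z|$. By Lemma~\ref{lemma-cut} it extends to a length-preserving isomorphism of the quivers $\Gamma(S_{r,s})$. By Proposition~\ref{proposition-riemannian} the rings are isomorphic.

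The volume form of $g$ is $(1-a^2|z|^2)^{-1/2}$ times the round one. For fixed $n$, we may take $|z|^2$ to be the sum of the squares of the first $2r$ coordinates of $\R^{n+1}$. So the volume increases strictly with $r$. When $n\geqslant7$, both $r=2$ and $r=3$ are allowed.
\end{proof}

\end{document}
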